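\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HFr}{HF_{\mathrm{red}}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\T}{\mathcal{T}^+}

\begin{document}

\title{On the number of singular fibers in Seifert fibered surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using the mapping cone formula, we bound the number of singular fibers of a Seifert fibered surgery on a knot in $S^3$ linearly in terms of any one of the following: the thickness of its knot Floer homology, its Turaev genus, its alternation number, its unknotting number, its genus. The bounds hold for all non-zero slopes and both orientations of a Seifert fibered space over $S^2$. In particular, one constant bounds the number of singular fibers for all quasi-alternating knots.
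\end{abstract}

\section{Introduction}

Which Seifert fibered spaces arise by surgery on a knot in the three-sphere? The simplest measure of the complexity of such a space is its number $n$ of singular fibers. Surgeries on torus knots have $n\le3$, and a connected sum of two torus knots has a surgery with $n=4$ \cite{KT}. It is conjectured that $n\le 4$ always.

Heegaard genus bounds $n$ in terms of the tunnel number of the knot. The surgeries with $n\geq4$ are understood for Montesinos knots and for alternating knots \cite{IJ1}\cite{IJ2}, by methods particular to those families. In Heegaard Floer theory, Ozsv\'ath and Szab\'o \cite{OSzSeifert} and Wu \cite{Wu} obstructed Seifert fibered surgeries by means of the $\Z/2\Z$-grading, which does not see $n$. The action of $U$ carries more information. It was used as a surgery obstruction by Hom, Karakurt and Lidman \cite{HKL}, and Gainullin \cite{Gai} bounded its order on reduced Floer homology in terms of the genus. The closest earlier work is that of Zajaczkowski \cite{Zaj}, who compared graded roots with the mapping cone to restrict the number of singular fibers of Seifert fibered \emph{integer} homology spheres obtained from knots of small genus. The purpose of this article is to bound $n$ for all non-zero slopes, and by quantities that remain small on families of knots of unbounded genus.

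Throughout, Seifert fibered spaces are rational homology spheres fibered over $S^2$, with either orientation. Floer homology has coefficients in $\F=\Z/2\Z$.

\begin{defn}
For a homogeneous element $x$ of $\HFK(K)$, let $\delta(x)$ be its Alexander grading minus its Maslov grading. The \emph{thickness} $\theta(K)$ is the difference between the largest and the smallest value of $\delta$ on non-zero homogeneous elements.
\end{defn}

\begin{thm}\label{main}
Let $K\subset S^3$ be obtained from a knot $J$ by $c\geq0$ crossing changes. If $r\neq0$ and $S^3_r(K)$ is Seifert fibered over $S^2$ with $n$ singular fibers, then
$$n\le 3c+3\lfloor\theta(J)/2\rfloor+19.$$
\end{thm}

Write $g_T(K)$ for the Turaev genus of $K$. Write $\mathrm{alt}(K)$ for its alternation number, the least number of crossing changes that turn $K$ into an alternating knot.

\begin{cor}\label{QA}
In the situation of Theorem \ref{main},
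$$n\le 3\,\mathrm{alt}(K)+19\qquad\text{and}\qquad n\le 3\lfloor g_T(K)/2\rfloor+19.$$
If $K$ is quasi-alternating, then $n\le19$.
\end{cor}

\begin{proof}
Quasi-alternating knots, and so alternating knots, have thickness zero \cite{MO}. Moreover $\theta(K)\le g_T(K)$ by \cite{Low}.
\end{proof}

The same method applies to the unknotting number $u(K)$ and the genus $g(K)$.

\begin{thm}\label{unknotting}
If $r\ne0$ and $S^3_r(K)$ is Seifert fibered over $S^2$ with $n$ singular fibers, then
$$n\le 3\min\{u(K),g(K)\}+16.$$
\end{thm}

These results fall short of the conjecture in two ways. We obtain no bound that is independent of the knot, and we do not expect our constants to be sharp.

The proof counts the long cyclic summands of $\HFr$ in two ways. Their lengths alone cannot be used, because even thin knots have surgeries whose reduced homology has arbitrarily long summands. Section 2 shows that the mapping cone produces few of them. Section 3 shows that many singular fibers produce a great many, provided that the surgery coefficient is not too large. The correction terms supply the required bound on the surgery coefficient.

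\section{Integer surgeries and the mapping cones}

Let $C=CFK^\infty(K)$, with filtrations $i$ and $j$, and put
$$A_s^+=C\{i\ge0\text{ or }j\ge s\},\qquad A_s^-=C\{i\le0\text{ and }j\le s\},\qquad B^+=C\{i\geq0\}.$$
We normalize the grading so that the generator of $H_*(C\{i\le0\})\cong\F[U]$ lies in grading $0$. Let $N_s$ be the $U$-torsion submodule of $H_*(A_s^-)$. The quotient $H_*(A_s^-)/N_s$ is a copy of $\F[U]$ whose generator lies in grading $-2V_s$. As ungraded modules,
$$H_*(A_s^+)\cong\T\oplus N_s\qquad\text{and}\qquad N_s\cong N_{-s},$$
where $\T=\F[U,U^{-1}]/U\F[U]$. The integers $V_s\geq0$ satisfy $V_s\geq V_{s+1}\geq V_s-1$ \cite{RasThesis}\cite{NiWu}.

There are chain maps $v_s,h_s\co A_s^+\to B^+$, which act on the tower $\T$ as $U^{V_s}$ and $U^{V_{-s}}$ respectively. Fix an integer $p>0$ and a residue $\bar s\in\Z/p\Z$. Let
$$D\co\bigoplus_{s\in\bar s}H_*(A_s^+)\longrightarrow\bigoplus_{s\in\bar s}H_*(B^+)$$
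send the summand $s$ to the summand $s$ by $v_s$, and to the summand $s+p$ by $h_s$. Let $D^T$ be the restriction of $D$ to the towers.

\begin{thm}[\cite{OSzIntSurg}\cite{NiWu}\cite{Wu}]\label{cone}
The map $D^T$ is surjective, and $HF^+(S^3_p(K),\bar s)\cong\ker D$ as $\F[U]$-modules. Hence there is an exact sequence
\begin{equation}\label{exact}
0\to\ker D^T\to HF^+(S^3_p(K),\bar s)\to\bigoplus_{s\in\bar s}N_s\to0.
\end{equation}
For $0\le s\le p/2$, the correction terms are given by
\begin{equation}\label{dformula}
4d(S^3_p(K),\bar s)+1=\frac{(p-2s)^2}{p}-8V_s.
\end{equation}
\end{thm}

The next definition isolates what we need from the knot. It is modeled on the torus knots $T_{2,2t+1}$ and their mirrors. The zero module counts as cyclic.

\begin{defn}\label{tame}
Let $k\geq0$ be an integer. A knot is \emph{$k$-tame} if there is an integer $t$ such that the following hold, where $\nu=|t|+2k$.
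\begin{enumerate}
\item[(a)] The module $U^kN_s$ is cyclic for every $s$, and is zero when $|s|\geq\nu$.
\item[(b)] We have $|2V_s-\max\{t-s,0\}|\le2k$ for $s\geq0$, and $V_s=0$ for $s\geq\nu$.
\item[(c)] If $e\geq0$ and $U^eN_0=0$, then $-t\le2e+2k$.
\end{enumerate}
\end{defn}

\begin{lem}\label{genuslemma}
A knot of genus $g$ is $g$-tame.
\end{lem}

\begin{proof}
Take $t=0$, so that (c) is trivial. For $s\geq g$, the inclusion $A_s^-\subset C\{i\le0\}$ is a quasi-isomorphism, so $N_s=0$ and $V_s=0$. Hence $V_s\le g$ for $s\geq0$, which gives (b). For $s\geq0$, multiplication by $U^g$ on $A_s^-$ factors through the inclusion $A_s^-\subset A_{s+g}^-$. It therefore kills $N_s$, which gives (a).
\end{proof}

\begin{lem}\label{thicklemma}
A knot of thickness $\theta$ is $k$-tame for $k=\lfloor\theta/2\rfloor+1$.
\end{lem}

\begin{proof}
Let $t$ be the largest value of $\delta$. Choose a model of $C$ generated over $\F[U,U^{-1}]$ by a homogeneous basis of $\HFK$. The translate of a basis element $x$ in filtration level $(i,j)$ has grading $i+j-\delta(x)$. So the generators in grading $m$ satisfy
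$$m+t-\theta\le i+j\le m+t.$$

Fix $s\geq0$. Put $X=C\{i\le0\}$ and $Z=C\{j\le s\}$, so that $A_s^-=X\cap Z$. The displayed inequalities have two consequences:
\begin{enumerate}
\item $A_s^-$ is zero in gradings $m>s-t+\theta$;
\item $X+Z=C$ in gradings $m\le s-t+1$.
\end{enumerate}
The modules $H_*(X)$ and $H_*(Z)$ are the submodules of $H_*(C)=\F[U,U^{-1}]$ in gradings at most $0$ and at most $2s$. Consider the Mayer--Vietoris sequence
\begin{multline*}
H_{m+1}(X)\oplus H_{m+1}(Z)\to H_{m+1}(X+Z)\to H_m(A_s^-)\\
\to H_m(X)\oplus H_m(Z)\to H_m(X+Z).
\end{multline*}
The kernel of the third map is the grading $m$ part of $N_s$.

Let $N_s'\subset N_s$ be the submodule in gradings $m\le s-t-1$. In this range $H_{m+1}(X+Z)=H_{m+1}(C)$ by (2). Thus $N_s'$ is identified, $U$-equivariantly, with $H_{*+1}(C)/H_{*+1}(Z)$ in these gradings. It is therefore cyclic, with one copy of $\F$ for each odd $m$ satisfying
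$$2s<m\le s-t-1.$$
Since $2k\geq\theta+1$, statement (1) gives $U^kN_s\subset N_s'$. Also $N_s'=0$ for $s\geq|t|$. This proves (a). If $t<0$, then $N_0'$ has length $\lfloor -t/2\rfloor$, which proves (c).

Finally, (1) gives $2V_s\geq t-s-\theta$. If $m\le\min\{0,s-t\}$ is even, then $H_m(X+Z)\to H_m(C)$ is injective by (2). So the generators of $H_m(X)$ and $H_m(Z)$ have the same image in $H_m(X+Z)$, and they come from a class in $H_m(A_s^-)$. Hence $2V_s\le\max\{t-s,0\}+1$, and $V_s=0$ for $s\geq t$. This proves (b).
\end{proof}

\begin{lem}\label{crossinglemma}
If $K$ is $k$-tame and $K'$ differs from $K$ by a crossing change, then $K'$ is $(k+1)$-tame.
\end{lem}

\begin{proof}
The sum $\bigoplus_sH_*(A_s^-)$ is the knot Floer homology over the ring $\F[\mathcal U,\mathcal V]$, where $s$ is the Alexander grading and $U=\mathcal U\mathcal V$. Alishahi and Eftekhary \cite{AE} construct module maps in both directions between these homologies for $K$ and $K'$. Their composites, in either order, are multiplication by one of the two variables, and one of the two maps preserves the Alexander grading. Multiply the other map by the other variable, and restrict to torsion. We obtain $\F[U]$-maps
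$$f\co N_s(K)\to N_s(K'),\qquad f'\co N_s(K')\to N_s(K),$$
with $ff'=U$ and $f'f=U$.

Keep the same $t$ for $K'$. We have $U^{k+1}N_s(K')\subset f(U^kN_s(K))$, which gives (a). If $U^eN_0(K')=0$, then $U^{e+1}N_0(K)=0$, which gives (c). A crossing change alters each $V_s$ by at most one, and it alters $\nu^+=\min\{s\geq0:V_s=0\}$ by at most one \cite{BCG}. This gives (b).
\end{proof}

A finite $\F[U]$-module $M$ on which $U$ is nilpotent is a sum of modules $\F[U]/U^\ell$. Let $\lambda_k(M)$ be the number of summands with $\ell>k$. It is also the least number of generators of $U^kM$.

\begin{prop}\label{few}
Let $K$ be $k$-tame with $k\geq1$, and let $p>0$. For every $\bar s\in\Z/p\Z$,
$$\lambda_k\big(\HFr(S^3_p(K),\bar s)\big)\le\frac{4\nu}{p}+1.$$
\end{prop}

\begin{proof}
At most $2\nu/p+1$ integers $s\in\bar s$ satisfy $|s|<\nu$. An element $(\xi_s)$ of $\ker D^T$ satisfies
$$U^{V_s}\xi_s=U^{V_{p-s}}\xi_{s-p}\qquad(s\in\bar s).$$
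By (b), the component $\xi_s$ is determined by $\xi_{s-p}$ when $s\geq\nu$, and by $\xi_{s+p}$ when $s\le-\nu$. So the element is determined by its components with $|s|<\nu$. If there are no such components, it is determined by a single one.

Thus $\ker D^T$ embeds in a sum of at most $2\nu/p+1$ copies of $\T$. By \eqref{exact} it contains the tower of $HF^+$. Its quotient by that tower is therefore generated by at most $2\nu/p$ elements.

By \eqref{exact} again, $U^k\HFr$ maps onto $\bigoplus_{s\in\bar s}U^kN_s$, with kernel contained in this quotient. By (a), the direct sum is generated by at most $2\nu/p+1$ elements. Adding the two counts proves the proposition.
\end{proof}

\section{Seifert fibered surgeries}

Let $Y$ be a Seifert fibered rational homology sphere over $S^2$ with $n\geq3$ singular fibers, of multiplicities $2\le a_1\le\dots\le a_n$. One of $\pm Y$ is the boundary of a negative-definite star-shaped plumbing $W$. Its central vertex has weight $-b$. The weights on its $i$th leg are the negatives of the entries of the negative continued fraction of $a_i/\omega_i$, where $0<\omega_i<a_i$ and $\gcd(a_i,\omega_i)=1$. Set
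$$\varepsilon=b-\sum_i\frac{\omega_i}{a_i}>0,\qquad P=\prod_ia_i,\qquad\alpha=\sum_ia_i.$$
Then $|H_1(Y)|=\varepsilon P$. The ungraded module $\HFr(Y,\s)$ and the number $|d(Y,\s)|$ do not change when the orientation is reversed. We use nothing else about the Floer homology of $Y$, so both orientations are treated at once.

For $\mathbf c=(c_0,\dots,c_n)\in\Z^{n+1}$, define $\tau\co\Z\to\Z$ by $\tau(0)=0$ and
\begin{equation}\label{Delta}
\tau(x+1)-\tau(x)=\Delta(x)=1+c_0+bx+\sum_{i=1}^n\left\lfloor\frac{c_i-\omega_ix}{a_i}\right\rfloor.
\end{equation}
Since $\varepsilon>0$, we have $\tau(x)\to\infty$ as $|x|\to\infty$. Order the integers by the value of $\tau$, breaking ties by the usual order. For each $x$ other than the first, let $\ell(x)$ be the least $\ell\geq0$ with the following property: for some earlier $x'$, we have $\tau\le\tau(x)+\ell$ on the interval between $x$ and $x'$.

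\begin{thm}[Ozsv\'ath--Szab\'o \cite{OSzPlumb}, N\'emethi \cite{Nem}]\label{roots}
There is a surjection $\mathbf c\mapsto\s_{\mathbf c}$ from $\Z^{n+1}$ onto $\Spinc(Y)$ such that
$$\HFr(Y,\s_{\mathbf c})\cong\bigoplus_x\F[U]/U^{\ell(x)}.$$
Moreover $4d(\partial W,\s)=\max\,(\xi^2+b_2(W))$, where $\xi$ runs over the characteristic covectors that restrict to $\s$.
\end{thm}

The first statement combines Sections 3 and 11 of \cite{Nem}. There $\mathbf c$ is normalized so that $0\le c_i<a_i$ for $i\geq1$, and so that $0$ is the first integer at which $\Delta$ is positive. Any $\Delta$ as in \eqref{Delta} takes this form after a translation of $x$.

\subsection{The multiplicities}

We first record two restrictions that come from the fundamental group.

\begin{lem}\label{coprime}
Suppose that $Y$ is obtained by surgery on a knot in $S^3$. Then each prime divides at most two of the $a_i$. Moreover, after deleting at most four of the $a_i$, the remaining ones are pairwise coprime.
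\end{lem}

\begin{proof}
The group $\pi_1(Y)$ is normally generated by one element. Hence so is its quotient
$$G=\langle x_1,\dots,x_n\mid x_i^{a_i}=x_1\cdots x_n=1\rangle.$$
In particular $H_1(G)$ is cyclic, which gives the first statement.

Choose a maximal collection of disjoint pairs $\{i,i'\}$ with $\gcd(a_i,a_{i'})>1$. Suppose that it contains three pairs, with common prime divisors $q_1,q_2,q_3$. The group $G$ does not depend on the order of the cone points, so we may take the members of each pair to be adjacent. Send the two generators of the $h$th pair to a generator of $\Z/q_h$ and its inverse, and send all other generators to $1$. This maps $G$ onto $\Z/q_1*\Z/q_2*\Z/q_3$.

By Howie's proof of the Scott--Wiegold conjecture \cite{Howie}, a free product of three non-trivial cyclic groups is not normally generated by one element. So the collection has at most two pairs. Delete their members; by maximality, the remaining multiplicities are pairwise coprime.
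\end{proof}

\subsection{The size of the surgery coefficient}

The next two lemmas bound the Floer invariants of $Y$ by the sum of the multiplicities.

\begin{lem}\label{exponent}
$U^{\lfloor\alpha/4\rfloor}\HFr(Y)=0$.
\end{lem}

\begin{proof}
We can write $\Delta(x)=\varepsilon x+\text{const}+\sum_if_i(x)$, where $f_i$ has period $a_i$, mean zero, and $|f_i|<1/2$. Up to sign, the sum of $f_i$ over any interval equals its sum over an interval of at most $a_i/2$ integers. So it has absolute value at most $a_i/4$.

Thus $\tau$ is the sum of a convex function and a function whose values differ by at most $\alpha/4$. For $y$ between $x$ and $x'$, it follows that
$$\tau(y)\le\max\{\tau(x),\tau(x')\}+\alpha/4.$$
Hence $\ell(x)\le\alpha/4$ for all $x$, and Theorem \ref{roots} applies.
\end{proof}

\begin{lem}\label{dbound}
For every $\s$, we have $|4d(Y,\s)+1|\le\alpha+\varepsilon$.
\end{lem}

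\begin{proof}
Let $\Lambda$ be the intersection lattice of $W$ with its sign reversed. Then $4d(\partial W,\s)=b_2(W)-\min|\xi|^2$, where the minimum is over a coset of $2\Lambda$. The $i$th leg has at most $a_i-1$ vertices, so
$$4d(\partial W,\s)\le b_2(W)\le1+\sum_i(a_i-1).$$

Now apply the Gram--Schmidt process to the vertices, going along each leg from its free end and taking the central vertex last. On the $i$th leg, the squared lengths $r_{ij}$ are the tails of the continued fraction. They exceed $1$ and have product $a_i$, so $\sum_j(r_{ij}-1)\le a_i-1$. The last squared length is $\varepsilon$.

Every coset of $2\Lambda$ contains a vector whose coordinates in this orthogonal basis lie in $[-1,1]$. Hence
$$-4d(\partial W,\s)\le\varepsilon-1+\sum_i(a_i-1).$$
Together these give $|4d(Y,\s)|\le\alpha+\varepsilon-n+1$, and the lemma follows.
\end{proof}

\begin{prop}\label{size}
Let $K$ be $k$-tame, and suppose that $Y=S^3_p(K)$ with $p>0$ and $n\geq20$. Put $\kappa=\alpha+8k$. Then
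$$p\le13\kappa\qquad\text{and}\qquad\nu\le4\kappa.$$
\end{prop}

\begin{proof}
Put $\beta=\kappa+\varepsilon$ and
$$\varphi(s)=\frac{(p-2s)^2}{p}-4\max\{t-s,0\}.$$
By \eqref{dformula}, condition (b) and Lemma \ref{dbound}, we have $|\varphi(s)|\le\beta$ for all integers $0\le s\le p/2$.

We claim that $p\le25\beta/2$. This is clear if $p=1$. If $t\le p/5$, then $\beta\geq\varphi(0)\geq p/5$, and the claim holds. Otherwise take $s=\lceil p/5\rceil$, so that $s\le t$ and $s\le p/2$. Then
$$2\beta\geq\varphi(s)-\varphi(0)=\frac{4s^2}{p}\geq\frac{4p}{25},$$
which proves the claim.

Since $\varepsilon=p/P\le2^{-20}p$, the claim gives $\beta\le1.001\kappa$. Hence $p\le13\kappa$. The inequality $\varphi(0)\geq-\beta$ gives $t\le(p+\beta)/4\le3.4\kappa$.

By \eqref{exact}, $N_0$ is a quotient of $\HFr(Y,\bar0)$. So Lemma \ref{exponent} and condition (c) give $-t\le\alpha/2+2k\le\kappa/2$. Since $2k\le\kappa/4$, we conclude that $\nu=|t|+2k\le4\kappa$.
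\end{proof}

\subsection{Long summands}

We now produce many long summands in a single $\Spinc$ structure. The idea is to use the Chinese remainder theorem to make most of the fractional parts in \eqref{Delta} small at once, and then large at once.

\begin{prop}\label{many}
Let $S\subset\{1,\dots,n\}$ have exactly $n-6$ elements, and suppose that the $a_i$ with $i\in S$ are pairwise coprime. Put $Q=\prod_{i\in S}a_i$. If $k\geq0$ is an integer with
$$\sigma:=\sum_{i\in S}\Big(1-\frac1{a_i}\Big)>2k+7,$$
then there is a $\Spinc$ structure $\s$ with
$$\lambda_k(\HFr(Y,\s))\geq\left\lfloor\frac1{Q\varepsilon}\right\rfloor.$$
\end{prop}

\begin{proof}
Put $L=\lfloor1/(Q\varepsilon)\rfloor$; we may assume that $L\geq1$. Take $\mathbf c=(k+5,0,\dots,0)$. Writing $\{\cdot\}$ for the fractional part, we have
$$\Delta(x)=k+6+\varepsilon x-\sum_{i=1}^n\Big\{\frac{-\omega_ix}{a_i}\Big\}.$$
Choose $0<m<Q$ with $m\omega_i\equiv1\pmod{a_i}$ for all $i\in S$, and let $0\le h<L$.

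At $x=hQ$, the fractional parts with $i\in S$ vanish, and each of the other six is less than $1$. So $\Delta(x)>k$. At $x=hQ+m$, the fractional parts with $i\in S$ add up to $\sigma$, and $\varepsilon x<\varepsilon LQ\le1$. So $\Delta(x)<k+7-\sigma<-k$. As $\Delta$ takes integer values,
\begin{equation}\label{updown}
\Delta(hQ)\geq k+1,\qquad\Delta(hQ+m)\le-(k+1).
\end{equation}

Put $x_0=0$. For $1\le h\le L$, let $y_h$ maximize $\tau$ on $[(h-1)Q+1,\,(h-1)Q+m]$, and let $x_h$ minimize $\tau$ on $[(h-1)Q+m+1,\,hQ]$. Then
$$x_0<y_1<x_1<\dots<y_L<x_L,$$
and \eqref{updown} gives
$$\tau(y_h)\geq\max\{\tau(x_{h-1}),\tau(x_h)\}+k+1.$$

The points $y_h$ cut $\Z$ into $L+1$ intervals, one containing each $x_h$. Let $z_h$ be the earliest point of the interval containing $x_h$, in the order defined before Theorem \ref{roots}. The first integer in this order is one of the $z_h$. For each of the other $L$, the interval from $z_h$ to any earlier point contains $y_h$ or $y_{h+1}$. There $\tau$ is at least $\tau(x_h)+k+1\geq\tau(z_h)+k+1$. So $\ell(z_h)\geq k+1$ for these $L$ points, and Theorem \ref{roots} completes the proof.
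\end{proof}

Comparing Propositions \ref{few} and \ref{many} gives the bound for tame knots.

\begin{thm}\label{tamebound}
Let $K$ be $k$-tame with $k\geq1$, and let $p>0$ be an integer. If $S^3_p(K)$ is Seifert fibered over $S^2$ with $n$ singular fibers, then $n\le3k+16$.
\end{thm}

\begin{proof}
Suppose that $n\geq3k+17$. In particular $n\geq20$. By Lemma \ref{coprime}, we can choose a set $S$ of $n-6$ indices, containing neither $n-1$ nor $n$, whose multiplicities are pairwise coprime.

The smallest prime factors of these multiplicities are distinct. Since $\frac12+\frac13+\frac15+\frac17<\frac43$, it follows that $\sum_{i\in S}1/a_i\le|S|/3$. Thus
$$\sigma\geq\tfrac23(n-6)\geq\tfrac23(3k+11)>2k+7,$$
and Proposition \ref{many} applies.

It remains to estimate $P/Q$. Each prime divides at most two of $a_1,\dots,a_{n-1}$. So $a_{n-1}$ is at least the $j$th prime, where $j=\lceil(n-1)/2\rceil\geq10$. The tenth and eleventh primes are $29$ and $31$, and among any three primes greater than $3$ the largest exceeds the smallest by at least $6$. Hence the $j$th prime is at least $3j-2$. For $n\geq20$ this gives
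$$a_n\geq a_{n-1}\geq\max\{28,\,4n/3\}.$$

Besides $n-1$ and $n$, four indices lie outside $S$. At most two of their multiplicities are even, so their product is at least $36$. Therefore
$$P/Q\geq36\,a_{n-1}a_n\geq48\,na_n.$$
On the other hand, $\kappa=\alpha+8k\le na_n+8n/3\le1.1\,na_n$. By Proposition \ref{size},
$$4\nu+2p\le42\kappa<48\,na_n\le P/Q.$$

Since $\varepsilon=p/P$, Proposition \ref{many} now gives a $\Spinc$ structure $\s$ with
$$\lambda_k\big(\HFr(S^3_p(K),\s)\big)>\frac{P}{Qp}-1>\frac{4\nu}{p}+1.$$
This contradicts Proposition \ref{few}.
\end{proof}

\subsection{Proofs of the bounds}

Both theorems are trivial if $n\le3$. If $n\geq4$, the surgered manifold contains an incompressible torus. A surgery on a knot in $S^3$ that yields a toroidal Seifert fibered space is integral \cite{BZ}\cite{MM}. Thickness, genus and numbers of crossing changes are unchanged by mirroring. So we may assume that $r$ is a positive integer.

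\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{thicklemma} and \ref{crossinglemma}, $K$ is $k$-tame for $k=c+\lfloor\theta(J)/2\rfloor+1$. Apply Theorem \ref{tamebound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unknotting}]
Since $n\geq4$, the knot $K$ is non-trivial, so $u(K)$ and $g(K)$ are positive. By Lemma \ref{genuslemma}, $K$ is $g(K)$-tame and the unknot is $0$-tame. By Lemma \ref{crossinglemma}, $K$ is also $u(K)$-tame. Apply Theorem \ref{tamebound}.
\end{proof}

\end{document}
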